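\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{j}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Cost of Laplacian Perfect State Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A single excitation in a network of qubits with Heisenberg couplings and no magnetic fields evolves according to the Laplacian of a weighted graph. We ask how large such a network must be, and how long one must wait, for a state to be transferred perfectly over distance $d$.

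We answer both questions up to logarithmic factors. With $n$ qubits and couplings at most $1$, the optimal time is $d^3/n$ for $4d\le n\le d^4$. In particular, although perfect transfer is impossible along a nearest-neighbour chain, it can be achieved in quadratic time by adding weak couplings to second and third neighbours, and quadratic time is needed. If the time is bounded, then $d^{5+o(1)}$ edges are necessary and sufficient, and all couplings can be taken to be $1+O(d^{-1/4})$. The lower bound applies to every unweighted graph, and we conjecture that it is attained by unweighted graphs as well.
\end{abstract}

\section{Introduction}

Let $X$ be a graph on $n$ vertices whose edges $ab$ carry positive weights $w_{ab}$. Its Laplacian is the symmetric matrix $L$ determined by
\[x^TLx=\sum_{ab\in E(X)}w_{ab}(x_a-x_b)^2 .\]
Write $U(t)=\exp(\ii tL)$, and let $\ee_u$ be the characteristic vector of a vertex $u$. There is \textit{Laplacian perfect state transfer} from $u$ to $v$ at time $\tau>0$ if $U(\tau)\ee_u$ is a scalar multiple of $\ee_v$. Physically, the vertices are qubits, the weights are the coupling constants of a Heisenberg Hamiltonian without magnetic fields, and a state written at $u$ is read at $v$ with fidelity $1$. Distances are always counted in edges, regardless of the weights.

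The purpose of such a network is to cover a large distance cheaply. For the $XY$-Hamiltonian, a weighted path does this: with couplings at most $1$, it transfers a state over distance $d$ in time $O(d)$ (Christandl et al.~\cite{Christandl}), which is optimal for paths (Yung \cite{Yung}). For the Heisenberg Hamiltonian, the obvious candidates all fail. Coutinho and Liu \cite{CoutinhoLiu} proved that no unweighted tree with more than two vertices has Laplacian perfect state transfer. No choice of weights gives transfer between the ends of a path with more than two vertices (see Wie\'sniak \cite{Wiesniak}, Kirkland et al.~\cite{Kirkland} and Kay \cite{KayLimits}). The standard positive examples are the hypercubes, whose size is exponential in $d$.

Less is known about how small an example could be. For the adjacency matrix, Coutinho \cite{CoutinhoSize} showed that $\Omega(d^3)$ edges are necessary, and Coutinho and Guo \cite{CoutinhoGuo} survey the problem. For the Laplacian, Osborne and Houck \cite{OsborneHouck} recently proved a lower bound of $\Omega(d^2)$ edges, and an exponential one when the distance partition is almost equitable. They also found graphs with $\Theta(d^5)$ edges that have the weaker property of peak state transfer, in which the fidelity need not be close to $1$.

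Our main result determines the cost of Laplacian perfect state transfer in weighted graphs, up to logarithmic factors. With $n$ vertices and weights at most $1$, the least time of transfer over distance $d$ is $d^3/n$, for $4d\le n\le d^4$ (Corollary \ref{cor:time}). With weights in $[1/2,2]$ and time at most $\pi$, the least numbers of vertices and edges are $d^3$ and $d^5$ (Corollary \ref{cor:cost}). The graphs attaining the latter bounds have all weights equal to $1+O(d^{-1/4})$.

We first show that quantum transfer forces classical diffusion on the same graph to be fast, which gives the lower bounds. We then solve an inverse eigenvalue problem to obtain a chain, arbitrarily close to the uniform path, that reverses every state in nearly quadratic time. Finally we replace its vertices by large cells, which speeds it up and allows the weights to be made nearly equal.

There are two consequences. The Heisenberg model needs neither magnetic fields nor large networks: linearly many qubits, each coupled to at most six others, are enough. On the other hand, it obeys a diffusive speed limit with no counterpart in the $XY$ model. Our lower bounds hold in particular for unweighted graphs, but our constructions do not reach weights exactly equal to $1$. We return to this in the last section.

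\section{Laplacian Perfect State Transfer}

We write $\one$ for the all-ones vector, $\one_C$ for the characteristic vector of a set $C$, and $J$ for the all-ones matrix. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. Logarithms are natural, and the constants implied by $O$, $\Omega$ and $\Theta$ are absolute. Because $U(t)\one=\one$, perfect state transfer always takes the form $U(\tau)\ee_u=\ee_v$.

Suppose the vertices are $1,\dots,n$, and let $R$ be the matrix of the permutation $k\mapsto n+1-k$. We call $X$ a \textit{mirror} at time $\tau$ if $U(\tau)=R$. This holds with $\tau=\pi$ if $L$ has a basis of eigenvectors $\psi_j$ whose eigenvalues $\mu_j$ are integers and satisfy $R\psi_j=(-1)^{\mu_j}\psi_j$.

We need two known facts. The first describes the weighted path mentioned above.

\begin{lem}[Christandl et al.~\cite{Christandl}]\label{lem:kraw}
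Let $H$ be the symmetric $M\times M$ matrix with $H_{k,k+1}=H_{k+1,k}=\sqrt{k(M-k)}$ and all other entries zero. If $t$ is an odd multiple of $\pi/2$, then $\exp(\ii tH)\ee_1=(\ii\sin t)^{M-1}\ee_M$. \qed
\end{lem}

A partition of the vertex set is \textit{almost equitable} if, for any two distinct classes $A$ and $B$, every vertex of $A$ sends the same total weight to $B$. These totals are the \textit{parameters} of the partition. Their use for Laplacian walks goes back to Alvir et al.~\cite{Alvir}.

\begin{lem}\label{lem:equitable}
Suppose a partition in which $\{u\}$ is a class is almost equitable, with the same parameters, for two weighted graphs on the same vertex set. Then $U(t)\ee_u$ is the same in both graphs.
\end{lem}
\begin{proof}
The vectors that are constant on classes form a subspace containing $\ee_u$. Both Laplacians preserve this subspace, and their action on it is determined by the parameters.
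\end{proof}

\section{No Fast Laplacian Perfect State Transfer}

The following lemma passes from the quantum walk to the heat kernel $\exp(-tL)$. It does not require the transfer to be exact.

\begin{lem}\label{lem:heat}
Let $u\ne v$ be vertices of a weighted graph on $n$ vertices, and suppose that
\begin{equation}\label{eq:fid}
|U(\tau)_{v,u}|^2\ge 1-\frac{1}{50n}.
\end{equation}
If $t=\tau\log(4n)$, then $\exp(-tL)_{v,u}\ge 1/(2n)$.
\end{lem}
\begin{proof}
Write $U=U(\tau)$ and $\gamma=U_{v,u}/|U_{v,u}|$. Since $U$ is symmetric and unitary, the vectors $U\ee_u-\gamma\ee_v$ and $U\ee_v-\gamma\ee_u$ have the same norm $\eta$, and
\[\eta^2=2-2|U_{v,u}|\le \frac{1}{25n}.\]
Taking the inner product of the first vector with $\one$ gives $|1-\gamma|\le\eta\sqrt n\le1/5$. Subtracting the two vectors gives $\|(U+\gamma I)z\|\le2\eta$, where $z=\ee_u-\ee_v$.

Let $z_0$ be the projection of $z$ onto the eigenspaces of $L$ with eigenvalue $\lambda\le\pi/(2\tau)$. For these eigenvalues, $|\e^{\ii\lambda\tau}+\gamma|\ge\sqrt2-1/5>6/5$. Thus $\|z_0\|^2\le1/(9n)$, and
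\[\|\exp(-tL/2)z\|^2\le\frac1{9n}+2\e^{-\pi t/(2\tau)}\le\frac1n .\]
The entries of each of $p=\exp(-tL/2)\ee_u$ and $q=\exp(-tL/2)\ee_v$ add up to $1$, so $\|p\|^2$ and $\|q\|^2$ are at least $1/n$. Therefore
\[\exp(-tL)_{v,u}=p^Tq=\frac12\left(\|p\|^2+\|q\|^2-\|p-q\|^2\right)\ge\frac1{2n}.\qedhere\]
\end{proof}

We now bound the same entry from above, using the exponential weights of Davies \cite{Davies}. The resulting inequality is in the spirit of the bound of Alon and Milman \cite{AlonMilman} on the diameter in terms of the spectral gap, although here we have no control over the eigenvectors that vanish at $u$ and $v$.

\begin{thm}\label{thm:lower}
Let $X$ be a weighted graph on $n$ vertices, and put $\ell=\log(4n)$. Suppose $u$ and $v$ are at distance at least $d\ge4\ell$ and satisfy (\ref{eq:fid}). Then some vertex has weighted degree at least $d^2/(32\tau\ell^2)$. If all weights are at most $1$, then moreover
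\[n\ge\frac{d^3}{64\,\tau\ell^2}\qquad\text{and}\qquad\sum_{ab\in E(X)}w_{ab}\ge\frac{d^5}{2048\,\tau^2\ell^4}.\]
\end{thm}
\begin{proof}
For $0\le k<d$, let $V_k$ be the set of vertices at distance $k$ from $u$, and let $V_d$ consist of all remaining vertices. Let $A_k$ be the matrix of weights between $V_k$ and $V_{k+1}$. Choose a set $S$ of $\lceil d/2\rceil$ indices with the smallest norms $\|A_k\|$, and let $b$ be the largest norm occurring in $S$. Note that $\|A_k\|\ge b$ for at least $d/2$ indices.

For $x\in V_i$, let $f(x)$ be the number of elements of $S$ smaller than $i$. Set $\beta=4\ell/d\le1$, and let $E$ be the diagonal matrix with entries $\e^{\beta f(x)}$. The symmetric part of $ELE^{-1}$ is
\[L-(\cosh\beta-1)A_S,\]
where $A_S$ is the weighted adjacency matrix of the edges joining $V_k$ to $V_{k+1}$ for $k\in S$. Separating even from odd $k$ shows that $\|A_S\|\le2b$. As $L$ is positive semidefinite and $\cosh\beta-1\le\beta^2$, the symmetric part has no eigenvalue below $-2b\beta^2$. Differentiating $\|\exp(-tELE^{-1})x\|^2$ with respect to $t$, we obtain
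\[\|E\exp(-tL)E^{-1}\|\le\e^{2tb\beta^2}.\]
Take $t=\tau\ell$ and consider the $(v,u)$ entry. Since $f(v)-f(u)\ge d/2$, Lemma \ref{lem:heat} gives
\[\e^{-\ell}\le\exp(-tL)_{v,u}\le\exp\left(-2\ell+\frac{32\tau\ell^3b}{d^2}\right).\]
Hence $b\ge d^2/(32\tau\ell^2)$.

The norm of $A_k$ is at most the largest weighted degree, which proves the first claim. If the weights are at most $1$, then $\|A_k\|^2$ is at most the sum of the entries of $A_k$, and in particular
\[\|A_k\|\le\sqrt{|V_k||V_{k+1}|}\le\frac{|V_k|+|V_{k+1}|}2.\]
Summing over $k$ shows that $n\ge db/2$ and that the total weight is at least $db^2/2$.
\end{proof}

In an unweighted graph with Laplacian perfect state transfer from $u$ to $v$, the eigenvalues in the support of $u$ are integers (see \cite[Theorem 2.1]{CoutinhoLiu}). So $U(t)\ee_u$ has period $2\pi$. Transfer at time $t$ implies transfer at time $-t$ by complex conjugation, and therefore transfer occurs by time $\pi$. The next corollary thus applies to all connected unweighted graphs, with no assumption on the time.

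\begin{cor}\label{cor:lower}
Suppose a connected graph with weights at most $2$ has Laplacian perfect state transfer over distance at least $d\ge2$ by time $\pi$. Then it has $\Omega(d^3/\log^2d)$ vertices and $\Omega(d^5/\log^4d)$ edges.
\end{cor}
\begin{proof}
We may assume that $d$ is large and that there are at most $d^5$ vertices. Halve the weights, which doubles the time, and apply Theorem \ref{thm:lower}.
\end{proof}

\section{Laplacian Perfect State Transfer in Chains}\label{sec:chains}

Our plan is to start from a chain with a known spectrum and move each eigenvalue to a nearby integer of the right parity. Adjustments of this kind were used for $XY$ chains by Karbach and Stolze \cite{KarbachStolze}, and Kay \cite{KayBeyond} gave an iterative algorithm for chains with longer couplings. Here the adjustment must preserve the Laplacian form, and we need estimates that are uniform in the length of the chain.

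Let $n\ge4$. Extend each $x\in\R^n$ to a function on $\Z_{2n}$ by the rule $x_{1-k}=x_k$, so that $(Rx)_k=x_{k+n}$. Given non-negative functions $c_1,c_2,c_3$ on $\Z_{2n}$, the quadratic form
\begin{equation}\label{eq:form}
\frac12\sum_{r=1}^3\ \sum_{k\in\Z_{2n}}c_r(k)\,(x_{k+r}-x_k)^2
\end{equation}
defines the Laplacian of a weighted graph on $\{1,\dots,n\}$. The weight of the pair $\{i,i+r\}$ is an average of two values of $c_r$, with one correction at each end: $\{1,2\}$ and $\{n-1,n\}$ also receive an average of two values of $c_2$, while $\{1,3\}$ and $\{n-2,n\}$ also receive an average of two values of $c_3$. If each $c_r$ has period $n$, this Laplacian commutes with $R$.

For $1\le j\le n-1$, put
\[\theta_j=\frac{\pi j}n,\qquad S_j=\sin\theta_j,\qquad\varphi_j(k)=\sqrt{\frac2n}\,\cos\big(\theta_j(k-\tfrac12)\big).\]
The $\varphi_j$ form an orthonormal basis of $\one^\perp$, and $R\varphi_j=(-1)^j\varphi_j$. If each $c_r$ is a constant $w_r$, then $\varphi_j$ is an eigenvector with eigenvalue $\lambda_j=\lambda(\theta_j)$, where
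\[\lambda(\theta)=\sum_{r=1}^32w_r(1-\cos r\theta).\]

The eigenvalues are closest together at the two ends of the spectrum, where they are hardest to move. We choose the three constants so that these eigenvalues are almost correct from the start.

\begin{lem}\label{lem:base}
There is an absolute constant $\kappa_0$ with the following property. If $0<\delta\le1/20$ and $W\ge\kappa_0n^2/\delta$, then there are $w_1,w_2,w_3$, within $\delta W/4$ of $W,\delta W,\delta W$ respectively, and integers $0<\mu_1<\dots<\mu_{n-1}$ with $\mu_j\equiv j\pmod2$, such that
\begin{enumerate}[(i)]
\item $|\mu_j-\lambda_j|\le\kappa_0\sqrt W\,S_j^2$ for all $j$, and
\item $|\mu_j-\lambda_i|\ge WS_i|i-j|/(2n)$ for all $i\ne j$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the three independent linear forms
\[f_1=\frac{\pi^2}{n^2}(w_1+4w_2+9w_3),\qquad f_2=\frac{\pi^2}{n^2}(w_1-4w_2+9w_3),\qquad f_3=4(w_1+w_3).\]
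By moving $(w_1,w_2,w_3)$ a distance $O(n^2)$ from $(W,\delta W,\delta W)$, we can make $f_1$ and $f_2$ odd integers, and $f_3$ an integer with the parity of $n$. This distance is at most $\delta W/4$ if $\kappa_0$ is large.

Taylor expansion of $\lambda(\theta)$ at $0$ and at $\pi$ gives, for $j\le n/2$,
\[\lambda_j=f_1j^2+O(WS_j^4)\qquad\text{and}\qquad\lambda_{n-j}=f_3-f_2j^2+O(WS_j^4).\]
The main terms are integers with the parities of $j$ and $n-j$. Let $\mu_j$ be an integer nearest to $\lambda_j$ among those with the parity of $j$. Then $|\mu_j-\lambda_j|$ is both at most $1$ and $O(WS_j^4)$. Taking the geometric mean of these bounds proves (i).

On $[0,\pi]$ we have $\sin2\theta\ge-2\sin\theta$ and $\sin3\theta\ge-\sin\theta$. Hence
\[\lambda'(\theta)\ge(2w_1-8w_2-6w_3)\sin\theta\ge W\sin\theta .\]
By the concavity of the sine, it follows that
\[|\lambda_i-\lambda_j|\ge2W\sin\frac{\theta_i+\theta_j}2\,\sin\frac{|\theta_i-\theta_j|}2\ge\frac{W(S_i+S_j)|i-j|}n .\]
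Since $S_j\ge2/n$, the $\lambda_j$ increase in steps of at least $4$, and likewise $\lambda_1\ge2$. Thus the $\mu_j$ are positive and increasing, and $|\mu_j-\lambda_i|\ge|\lambda_j-\lambda_i|/2$ for $i\ne j$. This proves (ii).
\end{proof}

Next we give a family of perturbations that controls the eigenvalues separately to first order. For $y\in\R^{n-1}$, define
\begin{equation}\label{eq:ab}
a(k)=\sum_{l=1}^{n-1}y_l\cos(2\theta_lk)\qquad\text{and}\qquad b(k)=\sum_{l=1}^{n-1}y_l\cos\big(2\theta_l(k-\tfrac12)\big).
\end{equation}
Both functions have period $n$ and sum to zero over $\Z_{2n}$. Orthogonality of characters gives
\begin{equation}\label{eq:fourier}
\begin{aligned}
\sum_{k\in\Z_{2n}}a(k)\cos(2\theta_jk)&=n(y_j+y_{n-j}),\\
\sum_{k\in\Z_{2n}}b(k)\cos\big(2\theta_j(k-\tfrac12)\big)&=n(y_j-y_{n-j}).
\end{aligned}
\end{equation}
Let $V=V(y)$ be the symmetric matrix with
\[x^TVx=\frac12\sum_{k\in\Z_{2n}}\Big[b(k)(x_{k+1}-x_{k-1})^2+a(k)(x_{k+1}-x_{k-1})(x_{k+2}-x_k)\Big].\]
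It commutes with $R$, and $V\one=0$.

\begin{lem}\label{lem:pert}
Adding $x^TVx$ to (\ref{eq:form}) gives a form of the same kind, in which each value $c_r(k)$ has changed by at most $2n\|y\|_\infty$. Moreover,
\[\varphi_j^TV\varphi_j=-4S_j^2y_j\qquad\text{and}\qquad|\varphi_i^TV\varphi_j|\le16S_iS_j\|y\|_\infty .\]
\end{lem}
\begin{proof}
The first claim follows from $|a(k)|,|b(k)|\le n\|y\|_\infty$ and the identity
\begin{align*}
2(x_{k+1}-x_{k-1})(x_{k+2}-x_k)={}&(x_{k+2}-x_{k-1})^2+(x_{k+1}-x_k)^2\\
&-(x_k-x_{k-1})^2-(x_{k+2}-x_{k+1})^2 .
\end{align*}
Put $\sigma_j(k)=\sin(\theta_j(k-\frac12))$. Then $\varphi_j(k+1)-\varphi_j(k-1)=-2\sqrt{2/n}\,S_j\sigma_j(k)$, and so
\[\varphi_i^TV\varphi_j=\frac{4S_iS_j}n\sum_{k\in\Z_{2n}}\Big[b(k)\sigma_i(k)\sigma_j(k)+\frac{a(k)}2\big(\sigma_i(k)\sigma_j(k+1)+\sigma_i(k+1)\sigma_j(k)\big)\Big].\]
For $i=j$, we use
\[2\sigma_j(k)^2=1-\cos\big(2\theta_j(k-\tfrac12)\big),\qquad2\sigma_j(k)\sigma_j(k+1)=\cos\theta_j-\cos(2\theta_jk).\]
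By (\ref{eq:fourier}), the sum is then $-ny_j$, as required.

In general, each product of two sines above is a combination of four characters of $\Z_{2n}$, with coefficients of modulus $1/4$. The sum of $a$ or $b$ against any one character has modulus at most $2n\|y\|_\infty$. So the whole sum has modulus at most $4n\|y\|_\infty$.
\end{proof}

\begin{thm}\label{thm:chain}
There is an absolute constant $\kappa$ with the following property. Let $n\ge4$, $0<\delta\le1/20$ and
\[\tau\ge\kappa n^2\left(\delta^{-2}+\log^2n\right).\]
Then there is a mirror at time $\tau$ on the vertices $1,\dots,n$ whose weights satisfy
\begin{enumerate}[(i)]
\item $|w_{xy}-1|\le2\delta$ if $|x-y|=1$,
\item $\delta/2\le w_{xy}\le3\delta$ if $|x-y|\in\{2,3\}$,
\end{enumerate}
and which has no other edges.
\end{thm}
\begin{proof}
Put $W=\tau/\pi$. Take $w_r$ and $\mu_j$ from Lemma \ref{lem:base}, and let $L_0$ be the Laplacian given by $c_r=w_r$. Set $\Upsilon=\kappa_0\sqrt W$. We will find $y$ with $\|y\|_\infty\le\Upsilon$ such that $L_0+V(y)$ has each $\mu_j$ as an eigenvalue.

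For each $j$, define
\[G_j=\sum_{i\ne j}\frac{\varphi_i\varphi_i^T}{\mu_j-\lambda_i}.\]
By Lemma \ref{lem:base}.(ii), if $\kappa$ is large enough then
\[16\Upsilon\sum_{i\ne j}\frac{S_i^2}{|\mu_j-\lambda_i|}\le\frac{32\Upsilon n}W\sum_{i\ne j}\frac1{|i-j|}\le\frac{64\kappa_0\,n(1+\log n)}{\sqrt W}\le\frac1{16}.\]
Expand a product of copies of $V$ and $G_j$ in the basis $\{\varphi_i\}$, and apply Lemma \ref{lem:pert} to each factor $V$. For $\|y\|_\infty\le\Upsilon$ and $m\ge0$, this gives
\begin{equation}\label{eq:series}
|\varphi_i^TV(G_jV)^m\varphi_j|\le16\Upsilon S_iS_j\,16^{-m}.
\end{equation}
Consequently the series
\[\psi_j=\sum_{m\ge0}(G_jV)^m\varphi_j\qquad\text{and}\qquad r_j(y)=\sum_{m\ge1}\varphi_j^TV(G_jV)^m\varphi_j\]
converge uniformly on the cube $\|y\|_\infty\le\Upsilon$. In particular $r_j$ is continuous, and (\ref{eq:series}) gives $|r_j(y)|\le2\Upsilon S_j^2$.

We have $\varphi_j^T\psi_j=1$, so $\psi_j\ne0$. Also $R\psi_j=(-1)^j\psi_j$, because $G_j$ and $V$ commute with $R$. From $\psi_j=\varphi_j+G_jV\psi_j$ and $V\psi_j\perp\one$, we obtain
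\begin{align*}
(\mu_jI-L_0-V)\psi_j&=\big(\mu_j-\lambda_j-\varphi_j^TV\psi_j\big)\varphi_j\\
&=\big(\mu_j-\lambda_j+4S_j^2y_j-r_j(y)\big)\varphi_j .
\end{align*}
Thus it suffices to find a fixed point of the continuous map $\Phi$ defined by
\[\Phi(y)_j=\frac{\lambda_j-\mu_j+r_j(y)}{4S_j^2}.\]
By Lemma \ref{lem:base}.(i), $|\Phi(y)_j|\le\Upsilon/4+\Upsilon/2$. So $\Phi$ maps the cube to itself, and Brouwer's theorem provides a fixed point $y$.

For this $y$, the vectors $\one,\psi_1,\dots,\psi_{n-1}$ are eigenvectors of $L_0+V$ for the distinct integers $0,\mu_1,\dots,\mu_{n-1}$. Since $\mu_j\equiv j\pmod 2$, it follows that $\exp(\ii\pi(L_0+V))=R$.

It remains to check the weights. If $\kappa$ is large, then $2n\Upsilon\le\delta W/4$. By Lemmas \ref{lem:base} and \ref{lem:pert}, the matrix $(L_0+V)/W$ is given by (\ref{eq:form}) with $|c_1-1|\le\delta/2$ and $\delta/2\le c_2,c_3\le3\delta/2$. It is therefore the Laplacian of a graph satisfying (i) and (ii), and this graph is a mirror at time $\pi W=\tau$.
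\end{proof}

Taking $\delta=\Theta(1/\log n)$, we obtain perfect state transfer between the ends of a chain in time $O(n^2\log^2n)$, with weights within $O(1/\log n)$ of those of the unweighted path. By Theorem \ref{thm:lower}, every chain with couplings of bounded range and bounded strength needs time $\Omega(n^2/\log^2n)$.

\section{Laplacian Perfect State Transfer in Optimal Time}\label{sec:time}

For the next two sections, let $d$ be large and $N=3d+1$. Apply Theorem \ref{thm:chain} with $N$ vertices and $\delta=1/50$, and halve the weights. This gives a graph $Y$ which is a mirror at a time
\[\tau_0=\Theta(N^2\log^2N).\]
Its weights $w_{xy}$ lie in $[0.48,0.52]$ when $|x-y|=1$, and in $[0.005,0.03]$ when $|x-y|\in\{2,3\}$. We set $w_{xy}=0$ when $|x-y|>3$. Its weighted degrees satisfy
\[D_1=D_N\in[0.49,0.58]\qquad\text{and}\qquad D_x\in[0.96,1.16]\quad(1<x<N).\]

Let $s$ be even. Replace each vertex $x$ by a \textit{cell} $C_x$ of $s$ vertices, and choose $u\in C_1$ and $v\in C_N$. Joining the cells completely with the weights of $Y$ makes the walk $s$ times faster on vectors that are constant on cells. This transfers only a small part of $\ee_u$. The remainder is \textit{balanced}, meaning that it sums to zero on every cell, and we carry it along a copy of the path in Lemma \ref{lem:kraw}.

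\begin{lem}\label{lem:cells}
Let $\tau=\tau_0/s$, and let $\gamma\tau$ be an odd multiple of $\pi/2$. Let $\xi_1,\dots,\xi_M$ be orthonormal balanced vectors with
\[\xi_1=\frac{\ee_u-\one_{C_1}/s}{\sqrt{1-1/s}}\qquad\text{and}\qquad\xi_M=\frac{\ee_v-\one_{C_N}/s}{\sqrt{1-1/s}},\]
such that no cell meets the supports of two consecutive ones. Put
\[B=\gamma\sum_{k=1}^{M-1}\sqrt{k(M-k)}\,\big(\xi_k\xi_{k+1}^T+\xi_{k+1}\xi_k^T\big).\]
Then there is $\Lambda\in[1+D_1-2\pi/\tau_0,\,1+D_1]$ with the following property. Give distinct vertices $a\in C_x$ and $b\in C_y$ the weight $w_{xy}+B_{a,b}$ if $x\ne y$, and the weight $\Lambda-D_x$ if $x=y$. If these weights are non-negative, the resulting graph has Laplacian perfect state transfer from $u$ to $v$ at time $\tau$.
\end{lem}
\begin{proof}
The Laplacian of the graph is
\[L=L(Y)\otimes J+\Lambda\,I\otimes(sI-J)-B,\]
since this matrix has the correct off-diagonal entries and zero row sums. On vectors that are constant on cells it acts as $sL(Y)$, so $U(\tau)\one_{C_1}=\one_{C_N}$. On balanced vectors it acts as $s\Lambda I-B$, so Lemma \ref{lem:kraw} gives
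\[U(\tau)\xi_1=\e^{\ii\Lambda\tau_0}(-\ii\sin\gamma\tau)^{M-1}\xi_M .\]
Some $\Lambda$ in the given interval makes this coefficient equal to $1$. Then $U(\tau)\ee_u=\ee_v$.
\end{proof}

Note that the weight inside each end cell lies in $[1-2\pi/\tau_0,1]$, and that the weight inside every other cell lies in $[0.3,0.7]$. If only cells with $|x-y|\le3$ are joined, then $u$ and $v$ are at distance at least $d$.

\begin{thm}\label{thm:fast}
For every even $s$ with $2\le s\le N^3$, there is a graph with $Ns$ vertices, $O(Ns^2)$ edges and weights at most $1$ that has Laplacian perfect state transfer over distance at least $d$ at time $\tau_0/s$.
\end{thm}
\begin{proof}
Use Lemma \ref{lem:cells} with $M=N$ and $\gamma=\pi s/(2\tau_0)$. For $1<k<N$, let $\xi_k$ be $1/\sqrt s$ on one half of $C_k$, $-1/\sqrt s$ on the other half, and zero elsewhere. The entries of $\xi_1$ and $\xi_N$ have modulus at most $1$. So $B$ is supported between consecutive cells, and
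\[|B_{a,b}|\le\gamma\max\left\{\sqrt{N/s},\ N/s\right\}\le\frac{\pi N^2}{2\tau_0}=o(1).\]
All weights therefore lie in $[0,1]$.
\end{proof}

Let $T(n,d)$ be the infimum of the times of Laplacian perfect state transfer over distance at least $d$, among all graphs with at most $n$ vertices and weights at most $1$.

\begin{cor}\label{cor:time}
For large $d$ and $4d\le n\le d^4$,
\[T(n,d)=\Omega\left(\frac{d^3}{n\log^2d}\right)\qquad\text{and}\qquad T(n,d)=O\left(\frac{d^3\log^2d}{n}\right).\]
\end{cor}
\begin{proof}
The lower bound is Theorem \ref{thm:lower}. For the upper bound, use $Y$ itself if $n<2N$, and otherwise use Theorem \ref{thm:fast} with $s=2\lfloor n/(2N)\rfloor$.
\end{proof}

The same graphs have total weight $O(Ns^2)=O(\tau^{-2}d^5\log^4d)$, where $\tau=\tau_0/s$. Thus all three bounds of Theorem \ref{thm:lower} are attained simultaneously, up to logarithmic factors.

\section{Laplacian Perfect State Transfer with Nearly Equal Weights}

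When the cells are large, we can trade the weights between them for densities of edges. The next lemma does this without changing the parameters of a partition.

\begin{lem}\label{lem:sparse}
Fix $c>0$ and let $s$ be large. Let $A$ and $B$ be disjoint sets with sizes in $[cs,s]$, and let $\omega\in[c,1]$. There is a weighted bipartite graph between $A$ and $B$ in which every vertex of $A$ has weighted degree $\omega|B|$, every vertex of $B$ has weighted degree $\omega|A|$, and every edge has weight $1+O(s^{-1/4})$. Here the implied constant may depend on $c$.
\end{lem}
\begin{proof}
Let $k=\lfloor s^{1/4}\rfloor$ and $\rho=\lceil\omega k\rceil$, so that $2\le\rho\le k$. Split $A$ into parts $A_i$ and $B$ into parts $B_j$, indexed by $\Z_k$, as evenly as possible. Let $\Gamma$ be the bipartite graph on two copies of $\Z_k$ joining $i$ to $j$ when $j-i\in\{0,\dots,\rho-1\}$. It is connected and $\rho$-regular.

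We seek numbers $F_{ij}$ on the edges of $\Gamma$ with row sums $|A_i|/|A|$ and column sums $|B_j|/|B|$. The constant $1/(k\rho)$ gives each of these sums with an error $O(1/s)$, and the row errors and the column errors both add up to zero. We can therefore remove all errors by changing the values on a spanning tree of $\Gamma$, each by $O(k/s)$. This gives
\[F_{ij}=\frac{1+O(k^3/s)}{k\rho}.\]
For each edge $ij$ of $\Gamma$, join $A_i$ completely to $B_j$ with the weight
\[\frac{\omega|A||B|F_{ij}}{|A_i||B_j|}=\frac{\omega k}{\rho}\big(1+O(k^3/s)\big)=1+O(s^{-1/4}).\]
The weighted degrees are as required.
\end{proof}

The lemma cannot be applied to the singleton classes $\{u\}$ and $\{v\}$. We deal with them by choosing the vectors $\xi_k$ so that their weights are correct beforehand.

\begin{thm}\label{thm:uniform}
For every large $d$, there is a connected graph with $O(d^3\log^2d)$ vertices and $O(d^5\log^4d)$ edges, each of weight $1+O(d^{-1/4})$, that has Laplacian perfect state transfer over distance at least $d$ at a time $\tau\le1$.
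\end{thm}
\begin{proof}
Take $s=2\lceil\tau_0/2\rceil$, so that $\tau=\tau_0/s\in[1/2,1]$, and let $M=N-4$.

For $y\in\{2,3,4\}$, choose $P_y\subset C_y$ of even size within $1$ of $w_{1y}s$. Let $h$ be $1$ on one half of $P_2$, $-1$ on the other half, and zero elsewhere. For $0\le\eta\le1$, define
\[g=\eta h+\sum_{y=2}^4\left(\frac{w_{1y}s}{|P_y|}\one_{P_y}-w_{1y}\one_{C_y}\right)\qquad\text{and}\qquad\gamma=\frac{\|g\|}{\sqrt{(1-1/s)(M-1)}}.\]
The vector $g$ is balanced and has entries $O(1)$. The sum in its definition is orthogonal to $h$ and has squared norm $\Theta(s)$. Thus $\gamma=\Theta(\sqrt{s/N})$, and raising the parameter from $0$ to $\eta$ increases $\gamma$ by
\[\Theta\big(\eta^2\sqrt{s/N}\big)=\Omega\big(\eta^2\sqrt N\big).\]
By continuity, some $\eta=O(N^{-1/4})$ makes $\gamma\tau$ an odd multiple of $\pi/2$. We fix this value.

Let $\xi_1$ and $\xi_M$ be as in Lemma \ref{lem:cells}. Let $\xi_2=g/\|g\|$, and let $\xi_{M-1}$ be the corresponding vector on $C_{N-1}\cup C_{N-2}\cup C_{N-3}$. For $3\le k\le M-2$, let $\xi_k$ be $\pm1/\sqrt s$ on the two halves of $C_{k+2}$ and zero elsewhere. These vectors satisfy the hypotheses of Lemma \ref{lem:cells}, and $B$ is supported between cells with $1\le|x-y|\le3$.

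By the choice of $\gamma$, the row of $B$ indexed by $u$ is $g^T$. Hence $u$ has weight $1+O(N^{-1/4})$ to each vertex of $P_2\cup P_3\cup P_4$, weight $1-O(1/\tau_0)$ to the other vertices of $C_1$, and weight zero to everything else. The same holds for $v$ at the other end. Away from the rows and columns of $u$ and $v$, the entries of $B$ are
\[O(1/s+\gamma N/s)=O\big(\sqrt{N/s}\big)=o(1).\]
So all weights are non-negative, and Lemma \ref{lem:cells} gives a graph $X$ with transfer from $u$ to $v$ at time $\tau$.

Now refine the cells as follows:
\begin{itemize}
\item split $C_1$ into $\{u\}$ and its complement;
\item split $C_2$ into the two halves of $P_2$ and the rest;
\item split $C_3$ and $C_4$ into $P_y$ and the rest;
\item do the same at the other end, and split each remaining cell into its two halves.
\end{itemize}
Every $\xi_k$ is constant on these classes. Hence the weight in $X$ between two distinct classes is constant, and the partition is almost equitable. All classes other than $\{u\}$ and $\{v\}$ have size at least $0.004s$. The weight between two such classes is either zero or in $[0.004,0.7]$.

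Keep the edges at $u$ and $v$, and delete the edges inside classes. Replace each remaining complete bipartite graph between two classes by the graph from Lemma \ref{lem:sparse}. The parameters of the partition do not change, so by Lemma \ref{lem:equitable} there is still perfect state transfer from $u$ to $v$ at time $\tau$.

All weights are now $1+O(d^{-1/4})$. Each vertex has a neighbour in every class joined to its own in $X$, so each vertex is connected to $u$. Finally, there are $Ns$ vertices and $O(Ns^2)$ edges, with $s=\Theta(d^2\log^2d)$.
\end{proof}

Together with Corollary \ref{cor:lower}, this gives our main result on the size of the network.

\begin{cor}\label{cor:cost}
Consider the connected graphs with weights in $[1/2,2]$ that have Laplacian perfect state transfer over distance at least $d$ by time $\pi$. The least number of vertices among them is $d^{3+o(1)}$, and the least number of edges is $d^{5+o(1)}$. \qed
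\end{cor}

\section{Laplacian Perfect State Transfer in Other Cases}

The bound on the time in Corollary \ref{cor:cost} cannot be omitted. If we are willing to wait, second neighbours already suffice, and the graph can be outerplanar.

\begin{thm}\label{thm:zigzag}
For every $n\ge4$, the graph on $\{1,\dots,n\}$ joining vertices that differ by $1$ or $2$ has weights in $[1/2,2]$ that make it a mirror at some time.
\end{thm}
\begin{proof}
In (\ref{eq:form}), take $c_1=1$, $c_2=\alpha$ and $c_3=0$, where $1/2<\alpha<1$. The weights are $1$, $\alpha$ and $1+\alpha$. The non-zero eigenvalues are $4\sin^2(\theta_j/2)+4\alpha S_j^2$, and we choose $\alpha$ so that they are distinct.

With $a$ and $b$ as in (\ref{eq:ab}), add $a(k)$ to $c_1(k)$ and $b(k)$ to $c_2(k-1)$. For small $y$, the eigenvalues are simple and depend smoothly on $y$, and the $j$th eigenvector $\psi_j$ still satisfies $R\psi_j=(-1)^j\psi_j$. A computation using (\ref{eq:fourier}), as in Lemma \ref{lem:pert}, shows that the derivative of the $j$th eigenvalue at the origin, in the direction $y$, is
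\[-2\sin^2(\theta_j/2)\,(y_j+y_{n-j})-2S_j^2\,(y_j-y_{n-j}).\]
Suppose this vanishes for all $j$. Adding the equations for $j$ and $n-j$ gives $y_j+y_{n-j}=0$, and then $y_j-y_{n-j}=0$. So the derivative is invertible.

By the inverse function theorem, the spectra attained for small $y$ include an open subset of $\R^{n-1}$. For large $Q$, this subset contains a point $(\mu_j/Q)_j$ where each $\mu_j$ is an integer with the parity of $j$. The corresponding graph is a mirror at time $\pi Q$.
\end{proof}

We have left a gap of a few logarithmic factors in Corollaries \ref{cor:time} and \ref{cor:cost}. More importantly, we have not shown that the weights in Theorem \ref{thm:uniform} can be made exactly equal to $1$. They come from a fixed point theorem, which gives no arithmetic information. Theorem \ref{thm:uniform} does show that any lower bound for unweighted graphs with an exponent larger than $5$ must fail when the weights are perturbed by $O(d^{-1/4})$, even with the time kept below $\pi$. We expect that there is no such bound.

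\begin{conjecture}
There are unweighted graphs with $d^{5+o(1)}$ edges that have Laplacian perfect state transfer over distance $d$.
\end{conjecture}

\end{document}
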